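\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\en}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A particle in a Gross-Pitaevskii superfluid]
{On the ground states and the Landau criterion for a particle in a
Gross-Pitaevskii superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
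We study a classical particle coupled by a repulsive potential to the
Gross-Pitaevskii equation in dimension two or three, and we minimize the
energy at fixed total momentum. We prove that Landau's criterion is
exact: minimizing sequences can lose compactness by emitting sound, but
never by emitting a vortex pair, a vortex ring or another solitary wave.
In the plane, orbitally stable ground states in uniform motion therefore
exist at every momentum, for every mass and every coupling strength. In
space the same is true when the mass exceeds a universal constant, and a
restriction on the mass is necessary. The main step is a strict binding
inequality for two traveling waves with the same velocity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the system
\begin{equation}\label{eq:sys}
\begin{gathered}
 i\partial_t\psi+\Delta\psi+(1-|\psi|^2)\psi=W(x-X)\psi,\\
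 M\dot X=P,\qquad \dot P=\int_{\R^d}\nabla W(x-X)\,|\psi|^2\,dx,
\end{gathered}
\end{equation}
in dimension $d\in\{2,3\}$, with $|\psi|\to1$ at spatial infinity. The
function $\psi:\R\times\R^d\to\C$ describes a superfluid, and
$X(t),P(t)\in\R^d$ are the position and the momentum of a particle of
mass $M>0$. Throughout the paper, $W\in C_c^\infty(\R^d)$ is
nonnegative, not identically zero, radial, and nonincreasing in $|x|$.
Its height and its range are arbitrary.

A body can move through a superfluid without friction. According to
Landau \cite{La41}, this happens as long as it cannot lower the energy
by giving momentum to a sound wave. The speed of sound for
\eqref{eq:sys} is $\sqrt2$. However, the fluid also has nonlinear
excitations, such as vortex pairs and vortex rings, which carry momentum
at a lower cost than sound. Rayfield and Reif \cite{RaRe64} found that
energetic ions in helium create vortex rings and travel attached to
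them. For the Gross-Pitaevskii equation, Winiecki, McCann and Adams
\cite{WiAd00,WiMcAd99} computed numerically the laminar flows, the
encircling rings and the pinned rings which can accompany a moving
object.

Fr\"ohlich, Gang and Soffer \cite{FrGaSo11} proposed systems of the type
\eqref{eq:sys} as Hamiltonian models of friction. Their rigorous theory
has been developed with the equation for $\psi$ replaced by a linear
one. In that setting, Egli, Fr\"ohlich, Gang, Shao and Sigal
\cite{EgFrGaShSi13} and Fr\"ohlich and Gang \cite{FrGa14} constructed
subsonic uniform motions and proved their asymptotic stability. For the
nonlinear equation, there are results on obstacles whose velocity is
prescribed, see \cite{Ha97,Ma03} in dimension one and \cite{LiWe19} in
a singular limit. In the absence of a particle, B\'ethuel, Gravejat and
Saut \cite{BeGrSa09} minimized the energy at fixed momentum, and Chiron
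and Mari\c s \cite{ChMa17} proved that the minimizers are stable.

We address the basic question for the full system: \emph{for which total
momenta does \eqref{eq:sys} have a stable, uniformly moving state of
least energy?} We are not aware of an earlier answer in dimension two or
three. The obstacle is that the particle might hand part of the momentum
to a solitary wave which escapes to infinity. Without a particle, such a
splitting is excluded by the concavity of the least energy as a function
of the momentum. The kinetic energy of the particle destroys this
concavity, and a different mechanism is needed.

We now fix the setting. The energy density and the energies of the fluid
are
\[
 \en(\psi)=|\nabla\psi|^2+\tfrac12(|\psi|^2-1)^2,\qquad
 E(\psi)=\int\en(\psi),\qquad E_W(\psi)=E(\psi)+\int W|\psi|^2.
\]
The energy space $\Ec=\{\psi\in H^1_{\rm loc}(\R^d):E(\psi)<\infty\}$ is
equipped with the distance
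\[
 D(\psi,\phi)=\nr{\nabla\psi-\nabla\phi}_{L^2}
 +\nr{|\psi|^2-|\phi|^2}_{L^2}+\nr{\psi-\phi}_{L^2(B_1)}.
\]
The momentum $p(\psi)\in\R^d$ of the fluid is formally the integral of
the current $j(\psi)=\Im(\bar\psi\nabla\psi)$. Its definition on $\Ec$
is recalled in Section \ref{sec:space}. The total energy and the total
momentum of \eqref{eq:sys} are
\[
 H=\frac{|P|^2}{2M}+E_W\big(\psi(\cdot+X)\big),\qquad \Pi=P+p(\psi).
\]
If $X=ct$, then $\psi(x-ct)$ solves the first equation of
\eqref{eq:sys} exactly when
\begin{equation}\label{eq:tw}
 -\Delta\psi+ic\cdot\nabla\psi+(|\psi|^2-1+W)\psi=0.
\end{equation}
A solution of \eqref{eq:tw} with $W$ replaced by $0$ will be called a
\emph{free traveling wave} of velocity $c$. We use the following known
result, in the form given in \cite[Theorem 1.1]{ChMa17}.

\begin{theorem}[Free Traveling Waves \cite{BeGrSa09,ChMa17}]\label{th:free}
For $r\geq0$ let $\mu(r)=\inf\{E(u):u\in\Ec,\ p_1(u)=r\}$. The function
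$\mu$ is concave and increasing, and $\mu(r)\leq\sqrt2\,r$. As
$r\to\infty$, we have $\mu(r)\to\infty$ and $\mu(r)/r\to0$. The number
$q_0=\inf\{r>0:\mu(r)<\sqrt2\,r\}$ is zero if $d=2$ and positive if
$d=3$. For $r>q_0$ the infimum $\mu(r)$ is attained, and the minimizers
are free traveling waves with $|c|\leq\sqrt2$.
\end{theorem}

By concavity and continuity, $\mu(r)<\sqrt2\,r$ if and only if $r>q_0$.

\subsection{The Cauchy Problem}

In order to speak of stability we need a flow on the energy space. Its
construction follows the known theory for the Gross-Pitaevskii equation
\cite{Ga08,Ge06}.

\begin{proposition}[Global Flow]\label{prop:cauchy}
For $(\psi_0,X_0,P_0)\in\Ec\times\R^d\times\R^d$, the system
\eqref{eq:sys} has a unique solution with these initial data such that
$\psi-\psi_0\in C(\R,H^1)$ and $X,P\in C^1(\R,\R^d)$. The quantities
$H$ and $\Pi$ are conserved.
\end{proposition}

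\subsection{The Ground States}

We place the particle at the origin and eliminate $P$. For
$\Pi\in\R^d$ this leads to
\[
 F_\Pi(\psi)=\frac{|\Pi-p(\psi)|^2}{2M}+E_W(\psi),\qquad
 m(\Pi)=\inf_{\Ec}F_\Pi .
\]
Since $m$ is radial, we also write $m(r)$ with $r=|\Pi|$. The minimizers
of $F_\Pi$ are the \emph{ground states}, and $\Gc_\Pi$ is their set.
The \emph{velocity} of $\psi\in\Gc_\Pi$ is $c=(\Pi-p(\psi))/M$. We will
see in Lemma \ref{lem:gs} that $(\psi(x-ct),ct,Mc)$ solves
\eqref{eq:sys}, and that $c$ is a positive multiple of $\Pi$.

The distance from a state to the ground states is
\[
 \operatorname{dist}_\Pi(\psi,X,P)=\inf_{\phi\in\Gc_\Pi}
 \Big(D\big(\psi(\cdot+X),\phi\big)+|P+p(\phi)-\Pi|\Big).
\]
We call $\Gc_\Pi$ \emph{orbitally stable} if, given $\eps>0$, one can
find $\delta>0$ such that every solution of \eqref{eq:sys} with
$\operatorname{dist}_\Pi\leq\delta$ at $t=0$ satisfies
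$\operatorname{dist}_\Pi\leq\eps$ for all $t\in\R$.

Landau's condition says that the emission of sound raises the energy:
\begin{equation}\label{eq:L}\tag{L}
 m(\Pi)<m(\Pi-q)+\sqrt2\,|q|\qquad\text{for all }q\in\R^d\setminus\{0\}.
\end{equation}
It does not mention the solitary waves. Our main theorem shows that no
further condition is needed.

\begin{theorem}[The Landau Criterion]\label{th:landau}
Let $\Pi\in\R^d$. Every minimizing sequence for $F_\Pi$ has a
subsequence converging in $(\Ec,D)$ if and only if \eqref{eq:L} holds.
In that case $\Gc_\Pi$ is nonempty, compact and orbitally stable.
\end{theorem}

The next theorem says when the criterion is met. It involves the
critical velocity with recoil
\[
 c_M=\inf_{r>0}\Big(\frac{\mu(r)}r+\frac r{2M}\Big)\leq\sqrt2 ,
\]
which does not depend on $W$ and tends to $0$ as $M\to\infty$.

\begin{theorem}[Existence and Non-Existence]\label{th:exist}\
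\begin{enumerate}[(i)]
\item If $d=2$, then \eqref{eq:L} holds for all $W$, $M$ and $\Pi$.
\item If $d=3$ and $c_M<\sqrt2$, then \eqref{eq:L} holds for all $W$
and $\Pi$. This covers all masses above a universal constant.
\item If $d=3$ and $M$ is arbitrary, then \eqref{eq:L} holds for
$|\Pi|\leq\sqrt2M$ and for $|\Pi|\geq r_*$, where $r_*$ depends only
on $W$.
\item If $d=3$, there is a universal $r_1>0$ such that
$\Gc_\Pi=\emptyset$ whenever $W\leq1$ and
$\max(3M,\int W)\leq|\Pi|\leq r_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\Pi\neq0$ satisfy \eqref{eq:L}. By compactness, $c\cdot\Pi$ has a
positive lower bound on $\Gc_\Pi$. By stability, the same is true of
$\dot X(t)\cdot\Pi$, for all times and all initial data close to
$\Gc_\Pi$. Thus the particle never comes to rest.
\end{remark}

Finally we consider large momenta. Let $f$ be the positive ground state
of the particle at rest (Lemma \ref{lem:rest}).

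\begin{theorem}[Large Momentum]\label{th:large}
There are $\delta,r_2>0$, depending only on $W$, such that
\[
 m(r)\leq m(0)+\mu(r)-\delta\qquad\text{for }r\geq r_2 .
\]
If $\psi_n\in\Gc_{\Pi_n}$ has velocity $c_n$ and $|\Pi_n|\to\infty$,
then
\[
 c_n\to0,\qquad \inf_{\R^d}|\psi_n|\to0,\qquad
 \liminf_{n\to\infty}\int e^{-|x|}\,\en(\psi_n/f)\,dx>0 .
\]
\end{theorem}

\begin{remark}
The particle therefore slows down as the momentum grows, and it stays
bound to an excitation of the fluid with a binding energy at least
$\delta$. This agrees with the observations in \cite{RaRe64}. We do not
prove that the excitation is a single vortex ring through the particle,
nor that ground states are unique up to symmetries.
\end{remark}

The proof of Theorem \ref{th:landau} follows the scheme of Cazenave and
Lions \cite{CaLi82}. If a minimizing sequence splits, it produces a
ground state $\psi_1$ and a free traveling wave $\psi_2$ with the same
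velocity. We test the energy on the product $\psi_1(x)\psi_2(x-a)$. The
equations reduce the interaction energy to an explicit function of $a$,
whose Fourier transform is bounded. If this function were nonnegative,
it would be integrable, and its Fourier transform would be continuous.
But the limit of the Fourier transform at the origin depends on the
direction. Hence the two waves attract each other in some position.

The discontinuity reflects a dipole-dipole interaction, although no
pointwise asymptotics are needed. The idea that long-range multipoles
can be arranged to attract is familiar for Skyrme solitons
\cite{MaScSi04}. Directional limits at zero frequency were used for
single Gross-Pitaevskii traveling waves by Gravejat \cite{Gr03,Gr05},
who also determined their behavior at infinity.

Section \ref{sec:space} contains the properties of $\Ec$ and $p$, and
Section \ref{sec:cauchy} the construction of the flow. We study the
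function $m$ in Section \ref{sec:energy} and prove the binding
inequality in Section \ref{sec:binding}. Theorems \ref{th:landau},
\ref{th:exist} and \ref{th:large} are proved in Section
\ref{sec:main}.

\begin{notation}
Integrals are over $\R^d$, and $B_R$ is the ball of radius $R$ centered
at $0$. We write $g^a=g(\cdot-a)$ and
$\hat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$. For $\xi\neq0$ we set
$\omega=\xi/|\xi|$, and $Q_\omega$ is the orthogonal projection onto
$\omega^\perp$.
\end{notation}

\section{The Energy Space and the Momentum}\label{sec:space}

\subsection{Definition of the Momentum}

The material of this subsection is known \cite{ChMa17,Ge06,Ma13}. We
give the short proofs in order to have the formulas at hand.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\psi\in\Ec$. There is a bounded $\phi\in\Ec$ such that
$\psi-\phi\in H^1$ and $\nabla\phi\in H^k$ for all $k$. Moreover
$\psi=e^{i\theta}(1+w)$, where $w\in H^1$ and $\theta$ is real and
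smooth with $\nabla\theta\in L^2\cap L^\infty$.
\end{lemma}

\begin{proof}
Let $\phi$ be the convolution of $\psi$ with a mollifier. Then
$\psi-\phi\in H^1$ and $\nabla\phi\in H^k$. The function $|\phi|-1$ is
Lipschitz and square integrable, so it tends to $0$ at infinity. If
$d=2$, the degree of $\phi$ on large circles is zero because
$\nabla\phi\in L^2$. If $d=3$, the exterior of a ball is simply
connected. In both cases there is a smooth $\theta$ on $\R^d$ with
$\phi=|\phi|e^{i\theta}$ outside a ball. We take
$w=e^{-i\theta}\psi-1$.
\end{proof}

In these variables we have
\begin{equation}\label{eq:formulas}
\begin{gathered}
 |\nabla\psi|=|\nabla w+i(1+w)\nabla\theta|,\qquad
 |\psi|^2-1=2\Re w+|w|^2,\\
 j(\psi)=\big[(|\psi|^2-1)\nabla\theta+\Im(\bar w\nabla w)\big]
 +\nabla(\theta+\Im w).
\end{gathered}
\end{equation}
Hence $j(\psi)\in L^1+L^2$, and $j(\psi)$ is the sum of a field
$h\in L^1$ and of a gradient. We set
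\[
 p(\psi)=\int h .
\]
This does not depend on the decomposition. Indeed, the Fourier transform
of an integrable gradient is continuous and parallel to $\xi$, so it
vanishes at $0$ since $d\geq2$. Up to sign, $p_1$ is the momentum used
in \cite{ChMa17}.

The momentum is invariant under translations and covariant under
rotations, and $p(\psi(\cdot/s))=s^{d-1}p(\psi)$. By rotation,
\begin{equation}\label{eq:Emu}
 E(u)\geq\mu(|p(u)|)\qquad\text{for all }u\in\Ec .
\end{equation}
Since $\mu$ is strictly increasing, \eqref{eq:Emu} shows that the
transverse momentum tends to zero along a minimizing sequence for
$\mu(r)$. So for every $q\in\R^d$ there are $u_n\in\Ec$ with
$p(u_n)\to q$ and $E(u_n)\to\mu(|q|)$. If $|q|>q_0$, there is
$u\in\Ec$ with $p(u)=q$ and $E(u)=\mu(|q|)$.

If $z\in H^1$, then $\psi+z\in\Ec$. The identity
$\Im(\bar\psi\nabla z)=\Im(\bar z\nabla\psi)+\nabla\Im(\bar\psi z)$
gives
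\begin{equation}\label{eq:pz}
 p(\psi+z)=p(\psi)+\int\Im\big(\bar z\,\nabla(2\psi+z)\big).
\end{equation}
Finally, if $u\in\Ec\cap C^1$ and $\inf|u|>0$, we can write
$u=|u|e^{i\theta}$ and take $h=(|u|^2-1)\nabla\theta$. Then
$|u||h|\leq\big||u|^2-1\big|\,|\nabla u|\leq\en(u)/\sqrt2$. Therefore
every $u\in\Ec\cap C^1$ satisfies
\begin{equation}\label{eq:inf}
 \sqrt2\,|p(u)|\,\inf|u|\leq E(u).
\end{equation}

\subsection{Cutting and Gluing}

\begin{lemma}[Inner and Outer Parts]\label{lem:cut}
Let $\psi\in\Ec$. There are $\psi_k^{\rm in},\psi_k^{\rm out}\in\Ec$
such that, outside $B_{2k}$, $\psi_k^{\rm in}$ is constant and
$\psi^{\rm out}_k=\psi$. Moreover $\psi^{\rm in}_k=\psi$ on $B_k$ and,
as $k\to\infty$,
\[
 E(\psi_k^{\rm in})\to E(\psi),\quad p(\psi_k^{\rm in})\to p(\psi),\quad
 E(\psi_k^{\rm out})\to0,\quad p(\psi_k^{\rm out})\to0 .
\]
\end{lemma}

\begin{proof}
Write $\psi=e^{i\theta}(1+w)$. Let $\chi_k=\chi(\cdot/k)$, where
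$\chi\in C_c^\infty(B_2,[0,1])$ equals $1$ on $B_1$. Let $\bar\theta_k$
be the mean of $\theta$ on $B_{2k}\setminus B_k$, and put
\[
 \vartheta_k=(1-\chi_k)(\theta-\bar\theta_k),\qquad w_k=(1-\chi_k)w .
\]
Then $w_k\to0$ in $H^1$. The gradients $\nabla\vartheta_k$ vanish on
$B_k$, are bounded in $L^\infty$, and tend to $0$ in $L^2$ by the
Poincar\'e inequality on the annulus. By \eqref{eq:formulas}, the
functions
\[
 \psi_k^{\rm in}=e^{i(\theta-\vartheta_k)}(1+w-w_k),\qquad
 \psi_k^{\rm out}=e^{i(\bar\theta_k+\vartheta_k)}(1+w_k)
\]
have the required properties.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
For $\Pi,q\in\R^d$ there are $\psi_n\in\Ec$ with
\[
 F_\Pi(\psi_n)\to m(\Pi-q)+\mu(|q|),\qquad
 \liminf_{n\to\infty}\int_{|x|>n}\en(\psi_n)\geq\mu(|q|).
\]
In particular
\begin{equation}\label{eq:sub}
 m(\Pi)\leq m(\Pi-q)+\mu(|q|)\leq m(\Pi-q)+\sqrt2\,|q| .
\end{equation}
\end{lemma}

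\begin{proof}
Choose $\phi_n$ and $u_n$ with $F_{\Pi-q}(\phi_n)\to m(\Pi-q)$,
$p(u_n)\to q$ and $E(u_n)\to\mu(|q|)$. By Lemma \ref{lem:cut} and a
change of phase, we may assume that $\phi_n-1$ and $u_n-1$ have compact
support. Take $a_n$ so large that the support of $u_n^{a_n}-1$ avoids
$B_n$ and the supports of $W$ and $\phi_n-1$. The product
$\psi_n=\phi_nu_n^{a_n}$ satisfies $E_W(\psi_n)=E_W(\phi_n)+E(u_n)$ and
$p(\psi_n)=p(\phi_n)+p(u_n)$.
\end{proof}

We write $\psi_n\rightharpoonup\psi$ if $E(\psi_n)$ is bounded and
$\psi_n\to\psi$ weakly in $H^1_{\rm loc}$, hence strongly in
$L^4_{\rm loc}$. Then $\psi\in\Ec$, and $\nabla\psi_n$ and
$|\psi_n|^2-1$ converge weakly in $L^2$. Every sequence of bounded
energy has a subsequence which converges in this sense.

\begin{lemma}[Splitting]\label{lem:split}
If $\psi_n\rightharpoonup\psi$ and $p(\psi_n)\to p(\psi)+q$, then
\[
 \liminf_{n\to\infty}E_W(\psi_n)\geq E_W(\psi)+\mu(|q|).
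\]
Moreover $E_W$ and $p$ are continuous on $(\Ec,D)$.
\end{lemma}

\begin{proof}
Fix $k$. The function $z=\psi-\psi_k^{\rm out}$ belongs to $H^1$ and has
compact support. Put $u_n=\psi_n-z$. The differences
$E(\psi_n)-E(u_n)$ and $p(\psi_n)-p(u_n)$ are integrals over the support
of $z$, by \eqref{eq:pz}, and they are affine in $\nabla\psi_n$. Hence
they converge to $E(\psi)-E(\psi_k^{\rm out})$ and
$p(\psi)-p(\psi_k^{\rm out})$. Applying \eqref{eq:Emu} to $u_n$, we get
\[
 \liminf E(\psi_n)\geq E(\psi)-E(\psi_k^{\rm out})
 +\mu\big(|q+p(\psi_k^{\rm out})|\big).
\]
We let $k\to\infty$ and use $\int W|\psi_n|^2\to\int W|\psi|^2$.

If $D(\psi_n,\psi)\to0$, then $\psi_n\to\psi$ in $H^1_{\rm loc}$ and
$E_W(\psi_n)\to E_W(\psi)$. The sequence $p(\psi_n)$ is bounded by
\eqref{eq:Emu}, and by the first part its only limit point is $p(\psi)$.
\end{proof}

\section{The Cauchy Problem}\label{sec:cauchy}

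\begin{proof}[Proof of Proposition \ref{prop:cauchy}]
Let $\phi$ be associated with $\psi_0$ by Lemma \ref{lem:lift}, and
write $\psi=\phi+z$. The first equation of \eqref{eq:sys} becomes
$i\partial_tz+\Delta z=N_1(z,X)+N_2(z)$, where
\begin{align*}
 N_1&=-\Delta\phi+(|\phi|^2-1)\phi+(2|\phi|^2-1)z+\phi^2\bar z
       +W^X(\phi+z),\\
 N_2&=2\phi|z|^2+\bar\phi z^2+|z|^2z .
\end{align*}
For each integer $k\geq0$, the map $N_1:H^k\times\R^d\to H^k$ is bounded
and Lipschitz when $z$ stays in a bounded set. The same is true of the
force in \eqref{eq:sys} as a function of $(z,X)\in L^2\times\R^d$.

Let $s=8/d>2$, so that $(s,4)$ is an admissible pair. For an interval
$J$ with $|J|\leq1$ put $Y=C(J,H^1)\cap L^s(J,W^{1,4})$. The H\"older
and Sobolev inequalities give
\begin{align*}
 \nr{N_2(z)-N_2(y)}_{L^{s'}(J,W^{1,4/3})}
 &\leq C|J|^{1-2/s}(1+\nr z_Y+\nr y_Y)^2\,\nr{z-y}_Y,\\
 \nr{N_2(z)-N_2(y)}_{L^{4/3}}
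 &\leq C(1+\nr z_{H^1}+\nr y_{H^1})^2\,\nr{z-y}_{L^4}.
\end{align*}
By the first estimate and the Strichartz inequalities
\cite[Theorem 2.3.3]{Ca03}, the integral form of the system is a
contraction on a ball of $Y\times C(J,\R^{2d})$. The length of $J$
depends only on bounds for $\nr{z(0)}_{H^1}$ and $|P_0|$, and the
solution depends continuously on the data. The second estimate and the
Strichartz inequalities in $L^\infty L^2\cap L^sL^4$ give uniqueness
among solutions with $z\in C(J,H^1)$.

We have $Y\subset L^2(J,L^\infty)$ and
$\nr{N_1+N_2}_{H^3}\leq C(1+\nr z_{L^\infty}^2)(1+\nr z_{H^3})$. By the
Gr\"onwall lemma, $H^3$ regularity persists on $J$. For such solutions
$z\in C^1(J,H^1)$, and differentiation gives $\dot H=0$. With
$U=|\psi|^2-1+W^X$, formula \eqref{eq:pz} gives
\[
 \frac d{dt}p(\psi)=2\int\Im(\partial_t\bar\psi\,\nabla\psi)
 =\int U\,\nabla|\psi|^2=-\dot P .
\]
Both conservation laws extend to $H^1$ data by continuity.

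The conservation of $H$ bounds $|P|$, $\nr{\nabla z}_{L^2}$ and
$\nr U_{L^2}$. Since $U$ is real,
\[
 \frac12\frac d{dt}\nr z_{L^2}^2=\Im\int\bar z\,(-\Delta\phi+U\phi)
 \leq C\nr z_{L^2}.
\]
So $\nr z_{H^1}$ grows at most linearly, and the solution is global.
\end{proof}

\section{The Ground State Energy}\label{sec:energy}

\subsection{The Particle at Rest}

Identity \eqref{eq:LM} below is the splitting of Lassoued and Mironescu
\cite{LaMi99}.

\begin{lemma}[The Static State]\label{lem:rest}
There is a smooth radial solution $f$ of \eqref{eq:tw} with $c=0$ which
is nondecreasing in $|x|$ and satisfies $0<f<1$. The function $1-f$ and
its derivatives are $O(e^{-|x|})$. The map $u\mapsto fu$ is a bijection
of $\Ec$, and
\begin{align}
 E_W(fu)&=m(0)+\int\Big(f^2|\nabla u|^2+\tfrac12f^4(|u|^2-1)^2\Big),
 \label{eq:LM}\\
 p(fu)&=p(u)-\int(1-f^2)\,j(u).\label{eq:pf}
\end{align}
In particular $\Gc_0=\{e^{i\alpha}f:\alpha\in\R\}$.
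\end{lemma}

\begin{proof}
By weak lower semicontinuity $E_W$ has a minimizer $f$. Replacing it by
$\min(|f|,1)$, we may assume $0\leq f\leq1$. Since $p(f)=0$, we have
$E_W(f)=m(0)$. Put $L=-\Delta+W+f^2-1$. Then
\[
 Lf=0,\qquad \big(-\Delta+f(1+f)\big)(1-f)=Wf .
\]
So $f$ is smooth, tends to $1$ at infinity, and satisfies $0<f<1$ by the
strong maximum principle. Comparison with $Ce^{-|x|}$ outside a large
ball and elliptic estimates give the decay. It follows that
$u\mapsto fu$ is a bijection of $\Ec$, and \eqref{eq:pf} is a
consequence of $j(fu)=f^2j(u)$.

With $\zeta=|u|^2-1$ we have
\[
 |\nabla(fu)|^2=f^2|\nabla u|^2+|\nabla f|^2+\nabla f\cdot\nabla(f\zeta).
\]
The integral of the last term is $-\int(W+f^2-1)f^2\zeta$. It cancels
the terms of $E_W(fu)$ which are linear in $\zeta$, and \eqref{eq:LM}
follows. Hence the minimizer is unique up to a constant phase, and $f$
is radial.

The operator $L$ is nonnegative because $Lf=0$ and $f>0$. The function
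$v=\partial_1f$ vanishes on $\{x_1=0\}$ and satisfies
$Lv+2f^2v=-f\partial_1W\geq0$ in $\{x_1>0\}$. Testing with its negative
part $v_-$ gives $\int_{x_1>0}f^2v_-^2\leq0$. So $f$ is nondecreasing
in $|x|$.
\end{proof}

\begin{lemma}[Scalings]\label{lem:scale}\
\begin{enumerate}[(i)]
\item If $\psi\in\Ec$ and $|p'|\leq|p(\psi)|$, there is $\phi\in\Ec$
with $p(\phi)=p'$ and $E_W(\phi)\leq E_W(\psi)$.
\item The function $m(r)$ is nondecreasing and $m(r)/r^2$ is
nonincreasing. In particular
\begin{equation}\label{eq:slope}
 m(r-s)\geq m(r)-2s\,m(r)/r\qquad\text{for }0\leq s<r .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\psi=fu$ and set $\psi_s=f\,u(\cdot/s)$ for $0<s\leq1$. Since
$f(sx)\leq f(x)$, \eqref{eq:LM} and \eqref{eq:pf} give
\begin{align}
 E_W(\psi_s)&\leq E_W(\psi)-\frac{1-s^d}2\int f^4(|u|^2-1)^2,
 \label{eq:path}\\
 p(\psi_s)&=s^{d-1}\Big(p(u)-\int\big(1-f(sx)^2\big)j(u)\,dx\Big).
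 \notag
\end{align}
Recall that $j(u)\in L^1+L^2$. So $p(\psi_s)$ is a $C^1$ function of
$s$. It tends to $0$ as $s\to0$, because $s^{d/2}(1-f(s\,\cdot)^2)$
tends to $0$ weakly in $L^2$ and $d-1\geq d/2$. The intermediate value
theorem and a rotation prove (i) when $p'\neq0$. For $p'=0$ we take
$\phi=f$.

With $p'=tp(\psi)$, part (i) gives $m(t\Pi)\leq m(\Pi)$ for
$0\leq t\leq1$. For $\lambda\geq1$ we have $W(\lambda x)\leq W(x)$ and
$\lambda^d\leq\lambda^{2d-2}$. Hence
$F_{\lambda^{d-1}\Pi}(\psi(\cdot/\lambda))\leq\lambda^{2d-2}F_\Pi(\psi)$,
which completes the proof of (ii).
\end{proof}

\subsection{Properties of Ground States}

We first collect some facts about \eqref{eq:tw}. They apply equally to
free traveling waves.

\begin{lemma}[Traveling Waves]\label{lem:tw}
Let $\psi\in\Ec$ solve \eqref{eq:tw} with $|c|\leq\sqrt2$.
\begin{enumerate}[(i)]
\item The function $\psi$ is smooth, and $\psi$ and $\nabla\psi$ are
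bounded. If $0\leq W\leq1$ and $|\psi(x_0)|\leq\frac12$, then
$\int_{x_0+B_1}\en(\psi)\geq\delta_0$, where $\delta_0>0$ is universal.
\item Let $\eta=|\psi|^2-1$, $j=j(\psi)$ and
$g=|\nabla\psi|^2+\eta^2+W|\psi|^2$. Then $\eta\in H^1$, $j\in L^2$,
$g\in L^1\cap L^\infty$, and
\begin{equation}\label{eq:hydro}
 g=c\cdot j-\eta+\tfrac12\Delta\eta,\qquad
 \dive j=\tfrac12\,c\cdot\nabla\eta .
\end{equation}
\item Let $h\in L^1$ be such that $j-h$ is a gradient, and let
$A(\xi)=1+\frac12|\xi|^2-\frac12(c\cdot\omega)^2$. Then, almost
everywhere,
\begin{equation}\label{eq:fourier}
 \hat\eta=\frac{c\cdot Q_\omega\hat h-\hat g}{A},\qquad
 \hat j=Q_\omega\hat h+\tfrac12(c\cdot\omega)\,\hat\eta\,\omega .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
On a unit ball, the energy controls the $H^1$ and $L^6$ norms of $\psi$,
and hence the $L^2$ norm of $\Delta\psi$. Interior estimates give bounds
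in $H^2$ and then in $W^{2,6}\subset C^1$ on smaller balls. If $W\leq1$
and the energy in $x_0+B_1$ is at most $1$, these bounds are universal.
Then $|\psi(x_0)|\leq\frac12$ forces $|\psi|\leq\frac34$ on a ball of
universal radius. This proves (i), smoothness following by iteration.

The identities \eqref{eq:hydro} are the real and imaginary parts of
\eqref{eq:tw} multiplied by $\bar\psi$. Since $j-h$ is a gradient,
$Q_\omega\hat j=Q_\omega\hat h$. The second identity in
\eqref{eq:hydro} gives $\omega\cdot\hat j$, and thus the formula for
$\hat j$. Inserting it in the first identity gives the formula for
$\hat\eta$.
\end{proof}

We call $c$ a \emph{limit velocity} at $\Pi$ if
$(\Pi-p(\psi_n))/M\to c$ for some minimizing sequence of $F_\Pi$. Limit
velocities always exist, and the velocity of a ground state is one of
them.

\begin{lemma}[Velocity Bounds]\label{lem:vel}
If $c$ is a limit velocity at $\Pi$, then
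\begin{equation}\label{eq:super}
 m(\Pi+q)\leq m(\Pi)+c\cdot q+\frac{|q|^2}{2M}
 \qquad\text{for all }q\in\R^d,
\end{equation}
and
\begin{equation}\label{eq:vel}
 |c|\leq c_M,\qquad M|c|\leq|\Pi|,\qquad
 |\Pi|\,|c|\leq2\big(m(0)+\mu(|\Pi|)\big).
\end{equation}
\end{lemma}

\begin{proof}
We obtain \eqref{eq:super} by evaluating $F_{\Pi+q}$ on the minimizing
sequence. Suppose $c\neq0$ and take $q=-sc/|c|$ with $s>0$. By
\eqref{eq:sub}, $m(\Pi+q)\geq m(\Pi)-\mu(s)$. Therefore
$s|c|\leq\mu(s)+s^2/2M$, which is the first bound. The second one
follows from
\[
 \tfrac M2|c|^2+m(0)\leq m(\Pi)\leq F_\Pi(f)=\frac{|\Pi|^2}{2M}+m(0).
\]
For $s<r=|\Pi|$, Lemma \ref{lem:scale} gives
$m(\Pi+q)\geq m(r)-2s\,m(r)/r$. Letting $s\to0$ we get $r|c|\leq2m(r)$,
and $m(r)\leq m(0)+\mu(r)$ by \eqref{eq:sub}.
\end{proof}

\begin{lemma}[Uniform Motion]\label{lem:gs}
Let $\psi\in\Gc_\Pi$ have velocity $c$. Then $(\psi(x-ct),ct,Mc)$ solves
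\eqref{eq:sys}. Moreover $p(\psi)=\lambda\Pi$ and $Mc=(1-\lambda)\Pi$
for some $\lambda\in[0,1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:pz}, the Euler-Lagrange equation of $F_\Pi$ is
\eqref{eq:tw}. Comparing $\psi$ with its translates gives
$\int\nabla W|\psi|^2=0$. This proves the first claim.

The second claim is clear for $\Pi=0$, so let $\Pi\neq0$. By Lemma
\ref{lem:scale}(i), $p(\psi)$ is the point of the ball
$\{|p'|\leq|p(\psi)|\}$ closest to $\Pi$. Hence $p(\psi)=\lambda\Pi$
with $0\leq\lambda\leq1$.

Suppose that $\lambda=1$, that is $c=0$, and write $\psi=fu$. Along the
path $\psi_s$ of the proof of Lemma \ref{lem:scale} we have
$|\Pi-p(\psi_s)|^2=O((1-s)^2)$. So minimality and \eqref{eq:path} force
$|u|=1$. Now $\psi$ and $f$ have the same modulus and both solve
\eqref{eq:tw} with $c=0$. By \eqref{eq:hydro},
$|\nabla\psi|=|\nabla f|$. Since
$|\nabla\psi|^2=|\nabla f|^2+f^2|\nabla u|^2$, the function $u$ is
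constant. Then $\Pi=p(\psi)=0$, a contradiction.
\end{proof}

\section{The Interaction of Two Traveling Waves}\label{sec:binding}

This section contains the central step of the paper.

\begin{proposition}[Binding Inequality]\label{prop:bind}
Let $0<|c|<\sqrt2$. Let $\psi_1\in\Ec$ solve \eqref{eq:tw}, and let
$\psi_2\in\Ec$ be a nonconstant free traveling wave of velocity $c$.
Assume that $p(\psi_\ell)=\alpha_\ell c$ with $\alpha_\ell\geq0$ for
$\ell=1,2$, and put $\Pi=Mc+p(\psi_1)+p(\psi_2)$. Then there is
$a\in\R^d$ such that
\[
 F_\Pi(\psi_1\psi_2^a)<\tfrac M2|c|^2+E_W(\psi_1)+E(\psi_2).
\]
\end{proposition}

Let $\eta_\ell,j_\ell,g_\ell,h_\ell$ be associated with $\psi_\ell$ as
in Lemma \ref{lem:tw}, with $W$ replaced by $0$ when $\ell=2$. Both
functions $\psi_\ell$ are bounded, so $\psi_1\psi_2^a\in\Ec$. We define
\begin{align*}
 b(a)&=\int\big(\eta_2^a\,j_1+\eta_1\,j_2^a\big),\\
 I(a)&=\int\Big(2j_1\cdot j_2^a-\eta_1\eta_2^a
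        -\tfrac12\nabla\eta_1\cdot\nabla\eta_2^a\Big),\\
 R(a)&=\frac{|b(a)|^2}{2M}+\frac12\int(\eta_1\eta_2^a)^2 .
\end{align*}

\begin{lemma}[Energy of the Product]\label{lem:prod}
For every $a\in\R^d$,
\[
 F_\Pi(\psi_1\psi_2^a)=\tfrac M2|c|^2+E_W(\psi_1)+E(\psi_2)+I(a)+R(a).
\]
\end{lemma}

\begin{proof}
We omit the superscript $a$. We have
$j(\psi_1\psi_2)=j_1+j_2+\eta_2j_1+\eta_1j_2$, and so
$\Pi-p(\psi_1\psi_2)=Mc-b$. Since
$\bar\psi_\ell\nabla\psi_\ell=\frac12\nabla\eta_\ell+ij_\ell$, we also
have
\begin{gather*}
 |\nabla(\psi_1\psi_2)|^2=(1+\eta_2)|\nabla\psi_1|^2
 +(1+\eta_1)|\nabla\psi_2|^2
 +\tfrac12\nabla\eta_1\cdot\nabla\eta_2+2j_1\cdot j_2,\\
 |\psi_1\psi_2|^2-1=\eta_1+\eta_2+\eta_1\eta_2 .
\end{gather*}
Therefore $E_W(\psi_1\psi_2)-E_W(\psi_1)-E(\psi_2)$ is equal to
\[
 \int\Big(\eta_2g_1+\eta_1g_2+\eta_1\eta_2
 +\tfrac12\nabla\eta_1\cdot\nabla\eta_2+2j_1\cdot j_2
 +\tfrac12\eta_1^2\eta_2^2\Big).
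\]
By \eqref{eq:hydro},
\[
 \int(\eta_2g_1+\eta_1g_2)
 =c\cdot b-\int\big(2\eta_1\eta_2+\nabla\eta_1\cdot\nabla\eta_2\big).
\]
The difference of the energies is thus
$c\cdot b+I+\frac12\int\eta_1^2\eta_2^2$. When we add $|Mc-b|^2/2M$, the
term $c\cdot b$ cancels.
\end{proof}

\begin{lemma}[The Interaction at Low Frequency]\label{lem:low}
We have $R\in L^1(\R^d)$. The function $I$ is the inverse Fourier
transform of a function $K\in L^1\cap L^\infty$ which is continuous on
$\R^d\setminus\{0\}$ and has no limit at $0$.
\end{lemma}

\begin{proof}
Put $\kappa=2-|c|^2>0$, so that $A\geq\kappa/2$. The functions
$\hat h_\ell$ and $\hat g_\ell$ are bounded and continuous. By
\eqref{eq:fourier}, $\hat\eta_\ell$ and $\hat j_\ell$ are then bounded
and continuous away from $0$.

For real $v,w\in L^2$, the function $a\mapsto\int vw^a$ is the inverse
Fourier transform of $\hat v\,\overline{\hat w}\in L^1$. Hence
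$\hat b=\hat j_1\overline{\hat\eta_2}+\hat\eta_1\overline{\hat j_2}$
belongs to $L^2$, and $|b|^2\in L^1$. The second term of $R$ is
integrable by the Fubini theorem. In the same way, $I$ is the inverse
Fourier transform of the integrable function
\[
 K=2\hat j_1\cdot\overline{\hat j_2}
   -\big(1+\tfrac12|\xi|^2\big)\hat\eta_1\overline{\hat\eta_2}.
\]
By \eqref{eq:fourier},
\[
 K=2\,Q_\omega\hat h_1\cdot\overline{\hat h_2}
 -\frac{(c\cdot Q_\omega\hat h_1-\hat g_1)\,
 \overline{(c\cdot Q_\omega\hat h_2-\hat g_2)}}{A},
\]
which is bounded and continuous away from $0$.

We have $\hat h_\ell(0)=p(\psi_\ell)=\alpha_\ell c$. The numbers
$\gamma_\ell=\hat g_\ell(0)$ are positive, because
$\gamma_1\geq E_W(\psi_1)\geq m(0)>0$ and $\gamma_2\geq E(\psi_2)>0$.
Fix a direction $\omega$ and put $t=c\cdot Q_\omega c$. Then
$A(\rho\omega)\to(t+\kappa)/2$ as $\rho\to0^+$, so that
\begin{align*}
 \lim_{\rho\to0^+}K(\rho\omega)
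 &=2\alpha_1\alpha_2t
   -\frac{2(\alpha_1t-\gamma_1)(\alpha_2t-\gamma_2)}{t+\kappa}\\
 &=K_0-\frac{2(\alpha_1\kappa+\gamma_1)(\alpha_2\kappa+\gamma_2)}
            {t+\kappa},
\end{align*}
where $K_0$ does not depend on $t$. The last numerator is positive.
Since $d\geq2$, the number $t$ takes every value in $[0,|c|^2]$ as
$\omega$ varies. So the limit depends on $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bind}]
If the conclusion is false, then $I+R\geq0$ on $\R^d$ by Lemma
\ref{lem:prod}. The Fourier transform of $e^{-\eps|a|^2}$ is positive
and has integral $(2\pi)^d$. Hence, for all $\eps>0$,
\[
 \int(I+R)(a)\,e^{-\eps|a|^2}da\leq\nr K_{L^\infty}+\nr R_{L^1}.
\]
By monotone convergence $I+R\in L^1$, and so $I\in L^1$. Then $\hat I$
is continuous on $\R^d$ and coincides with $K$ away from $0$. This
contradicts Lemma \ref{lem:low}.
\end{proof}

\section{Existence and Stability of the Ground States}\label{sec:main}

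\subsection{The Landau Criterion}

\begin{proof}[Proof of Theorem \ref{th:landau}, Compactness]
Suppose first that \eqref{eq:L} fails for some $q\neq0$. Then both
inequalities in \eqref{eq:sub} are equalities, and the sequence of Lemma
\ref{lem:glue} is minimizing. A positive amount of its energy escapes to
infinity, so it has no convergent subsequence.

Now assume \eqref{eq:L}, and let $(\phi_n)$ be a minimizing sequence.
Both $E(\phi_n)$ and $p(\phi_n)$ are bounded. Along a subsequence we
have $\phi_n\rightharpoonup\psi_1$ and $p(\phi_n)\to p(\psi_1)+q$ for
some $q\in\R^d$. Lemma \ref{lem:split} and \eqref{eq:sub} give
\begin{equation}\label{eq:chain}
 m(\Pi)\geq F_{\Pi-q}(\psi_1)+\mu(|q|)\geq m(\Pi-q)+\mu(|q|)\geq m(\Pi).
\end{equation}
All these terms are therefore equal, and $\psi_1\in\Gc_{\Pi-q}$. Let
$c=(\Pi-q-p(\psi_1))/M$ be its velocity.

Suppose that $q\neq0$. By \eqref{eq:L} and \eqref{eq:chain} we have
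$\mu(|q|)<\sqrt2|q|$, that is $|q|>q_0$. So there is $\psi_2\in\Ec$ with
$p(\psi_2)=q$ and $E(\psi_2)=\mu(|q|)$. We check the assumptions of
Proposition \ref{prop:bind}. For every $q'\in\R^d$, \eqref{eq:sub}
implies
\begin{equation}\label{eq:joint}
 \frac{|\Pi-p(\psi_1)-q'|^2}{2M}+E_W(\psi_1)+\mu(|q'|)\geq m(\Pi),
\end{equation}
with equality at $q'=q$. Let $\sigma$ be a supergradient of the concave
function $\mu$ at $|q|$. Then $0<\sigma\leq\mu(|q|)/|q|<\sqrt2$.
Inequality \eqref{eq:joint} remains true, with equality at $q$, when
$\mu(|q'|)$ is replaced by $\mu(|q|)+\sigma(|q'|-|q|)$. Differentiating
at $q$, we obtain
\[
 c=\sigma\,q/|q| .
\]
Thus $0<|c|<\sqrt2$, and $p(\psi_2)$ is a positive multiple of $c$. By
Lemma \ref{lem:gs}, $\psi_1$ solves \eqref{eq:tw} and $p(\psi_1)$ is a
nonnegative multiple of $c$. By \eqref{eq:joint} and \eqref{eq:Emu},
$\psi_2$ minimizes
\[
 u\mapsto\frac{|\Pi-p(\psi_1)-p(u)|^2}{2M}+E(u)
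\]
on $\Ec$, so it is a free traveling wave of velocity $c$. Proposition
\ref{prop:bind} now yields $a\in\R^d$ with
\[
 F_\Pi(\psi_1\psi_2^a)<F_{\Pi-q}(\psi_1)+\mu(|q|)=m(\Pi),
\]
which is impossible.

Hence $q=0$, $\psi_1\in\Gc_\Pi$, and $E(\phi_n)\to E(\psi_1)$. The weak
convergences of $\nabla\phi_n$ and $|\phi_n|^2-1$ in $L^2$ are then
strong, and $D(\phi_n,\psi_1)\to0$. In particular $\Gc_\Pi$ is nonempty
and compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:landau}, Stability]
Assume \eqref{eq:L}. Let $(\psi_n,X_n,P_n)$ be solutions of
\eqref{eq:sys} with $\operatorname{dist}_\Pi\to0$ at $t=0$, and let
$t_n\in\R$ be arbitrary. It is enough to prove that
$\operatorname{dist}_\Pi\to0$ at time $t_n$ along a subsequence.

The set $\Gc_\Pi$ is compact, and $E_W$ and $p$ are continuous. So the
conserved quantities satisfy $H_n\to m(\Pi)$ and $\Pi_n\to\Pi$. Put
$\phi_n=\psi_n(t_n,\cdot+X_n(t_n))$. Then $F_{\Pi_n}(\phi_n)=H_n$, and
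$P_n(t_n)=\Pi_n-p(\phi_n)$ is bounded. It follows that
$F_\Pi(\phi_n)\to m(\Pi)$. Along a subsequence, $\phi_n$ converges to
some $\phi\in\Gc_\Pi$, and then $P_n(t_n)\to\Pi-p(\phi)$.
\end{proof}

\subsection{Existence and Non-Existence}

\begin{proof}[Proof of parts (i)--(iii) of Theorem \ref{th:exist}]
Suppose that \eqref{eq:L} fails for some $q\neq0$, and put
$\Pi'=\Pi-q$. By \eqref{eq:sub},
\[
 m(\Pi)=m(\Pi')+\sqrt2|q|,\qquad \mu(|q|)=\sqrt2|q| .
\]
Thus $|q|\leq q_0$. This is impossible if $d=2$, which proves (i).

Let $d=3$. Since $m$ is nondecreasing, $|\Pi|-q_0\leq|\Pi'|<|\Pi|$. For
$0<s<1$, \eqref{eq:sub} gives
\[
 m(\Pi'+sq)\geq m(\Pi)-\sqrt2(1-s)|q|=m(\Pi')+\sqrt2\,s|q| .
\]
Let $c$ be a limit velocity at $\Pi'$. Comparing with \eqref{eq:super}
as $s\to0$, we find $|c|\geq\sqrt2$. The three bounds in \eqref{eq:vel}
then give
\[
 c_M\geq\sqrt2,\qquad |\Pi|>\sqrt2M,\qquad
 |\Pi'|\leq\sqrt2\big(m(0)+\mu(|\Pi'|)\big).
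\]
Since $\mu(r)=o(r)$ and $m(0)$ does not depend on $M$, the last
inequality bounds $|\Pi|$ in terms of $W$ only. This proves (ii) and
(iii).
\end{proof}

Part (iv) adapts the argument by which B\'ethuel, Gravejat and Saut
\cite{BeGrSa09} excluded free traveling waves of small energy.

\begin{proof}[Proof of part (iv) of Theorem \ref{th:exist}]
Let $r=|\Pi|$, and suppose that $\psi\in\Gc_\Pi$ has velocity $c$. The
constants below are universal. By \eqref{eq:vel}, $|c|\leq\sqrt2$.
Since $m(0)\leq E_W(1)=\int W$, we get
\[
 |p(\psi)|\geq r-\sqrt2M\geq r/2,\qquad
 E_W(\psi)\leq m(0)+\sqrt2\,r\leq3r .
\]
If $3r_1<\delta_0$, Lemma \ref{lem:tw}(i) gives $|\psi|>\frac12$. Write
$\psi=|\psi|e^{i\theta}$ and take $h=\eta\nabla\theta$ in
\eqref{eq:fourier}. Then $\nr h_{L^1}+\nr g_{L^1}\leq Cr$.

If $\beta$ is the angle between $\xi$ and $c$, then
$A\geq\frac12|\xi|^2+\sin^2\beta$. Moreover
\[
 \int_0^\infty\!\!\int_0^\pi
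 \frac{\rho^2\sin\beta\,d\beta\,d\rho}{(\frac12\rho^2+\sin^2\beta)^2}
 \leq C\int_0^\infty\min(1,\rho^{-2})\,d\rho<\infty .
\]
So $\nr{1/A}_{L^2(\R^3)}\leq C$, and \eqref{eq:fourier} gives
$\nr\eta_{L^2}\leq Cr$.

By \eqref{eq:hydro}, the field $|\psi|^2\nabla\theta-\frac12\eta c\in L^2$
is divergence free, and hence orthogonal to $\nabla\theta\in L^2$. This
gives $\nr{\nabla\theta}_{L^2}\leq C\nr\eta_{L^2}$. Therefore
\[
 r/2\leq|p(\psi)|=\Big|\int\eta\nabla\theta\Big|\leq Cr^2,
\]
which is false if $r_1$ is small enough.
\end{proof}

\subsection{Ground States of Large Momentum}

\begin{proof}[Proof of Theorem \ref{th:large}]
For $u\in\Ec$ put $G(u)=\int(1-f^2)\,\en(u)$, and let
$C_0=\int(1-f^2)$. We have $1-f^2\leq1-f^4\leq2(1-f^2)$ and
$|j(u)|\leq1+\en(u)$. So \eqref{eq:LM} and \eqref{eq:pf} give
\begin{equation}\label{eq:G}
\begin{gathered}
 E(u)-2G(u)\leq E_W(fu)-m(0)\leq E(u)-G(u),\\
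 |p(fu)-p(u)|\leq C_0+G(u).
\end{gathered}
\end{equation}

For $r$ large, let $u$ be a minimizer for $\mu(r)$. By \eqref{eq:inf},
$\inf|u|<\frac12$, and we translate $u$ so that $|u(0)|\leq\frac12$. By
Lemma \ref{lem:tw}(i),
\[
 G(u)\geq\delta_0\inf_{B_1}(1-f^2)=:2\delta .
\]
The number $s=C_0+G(u)\leq C_0+\mu(r)$ is smaller than $r$. By
\eqref{eq:G} and the monotonicity of $m$,
\[
 m(r-s)\leq m(|p(fu)|)\leq E_W(fu)\leq m(0)+\mu(r)-G(u).
\]
With \eqref{eq:slope} and $m(r)\leq m(0)+\mu(r)$, this yields
\[
 m(r)\leq m(0)+\mu(r)-G(u)+\frac{2(m(0)+\mu(r))}r\,\big(C_0+G(u)\big).
\]
The first claim follows, since $\mu(r)=o(r)$.

Now let $\psi_n=fu_n\in\Gc_{\Pi_n}$ with $r_n=|\Pi_n|\to\infty$. By
\eqref{eq:vel}, $c_n\to0$. By \eqref{eq:LM},
$G(u_n)\leq E(u_n)\leq f(0)^{-4}\mu(r_n)=o(r_n)$. By \eqref{eq:G},
\[
 |p(u_n)|\geq r_n-s_n,\qquad s_n=M|c_n|+C_0+G(u_n)=o(r_n).
\]
So \eqref{eq:inf} gives $\inf|\psi_n|\leq\inf|u_n|\to0$. Finally, the
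first claim, \eqref{eq:G}, \eqref{eq:Emu} and the concavity of $\mu$
give
\[
 \mu(r_n)-\delta\geq E(u_n)-2G(u_n)
 \geq\mu(r_n)-s_n\frac{\mu(r_n)}{r_n}-2G(u_n).
\]
Hence $\liminf G(u_n)\geq\delta/2$. Since $1-f^2\leq Ce^{-|x|}$, the
proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeGrSa09}
F.~B\'ethuel, P.~Gravejat, and J.-C. Saut.
Travelling waves for the Gross-Pitaevskii equation II.
\emph{Comm. Math. Phys.}, 285:567--651, 2009.

\bibitem{Ca03}
T.~Cazenave.
\emph{Semilinear Schr\"odinger equations}.
Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CaLi82}
T.~Cazenave and P.-L. Lions.
Orbital stability of standing waves for some nonlinear Schr\"odinger
equations.
\emph{Comm. Math. Phys.}, 85:549--561, 1982.

\bibitem{ChMa17}
D.~Chiron and M.~Mari\c s.
Traveling waves for nonlinear Schr\"odinger equations with nonzero
conditions at infinity.
\emph{Arch. Ration. Mech. Anal.}, 226:143--242, 2017.
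Numbering as in arXiv:1203.1912.

\bibitem{EgFrGaShSi13}
D.~Egli, J.~Fr\"ohlich, Z.~Gang, A.~Shao, and I.~M. Sigal.
Hamiltonian dynamics of a particle interacting with a wave field.
\emph{Comm. Partial Differential Equations}, 38:2155--2198, 2013.

\bibitem{FrGa14}
J.~Fr\"ohlich and Z.~Gang.
Ballistic motion of a tracer particle coupled to a Bose gas.
\emph{Adv. Math.}, 259:252--268, 2014.

\bibitem{FrGaSo11}
J.~Fr\"ohlich, Z.~Gang, and A.~Soffer.
Some Hamiltonian models of friction.
\emph{J. Math. Phys.}, 52:083508, 2011.

\bibitem{Ga08}
C.~Gallo.
The Cauchy problem for defocusing nonlinear Schr\"odinger equations with
non-vanishing initial data at infinity.
\emph{Comm. Partial Differential Equations}, 33:729--771, 2008.

\bibitem{Ge06}
P.~G\'erard.
The Cauchy problem for the Gross-Pitaevskii equation.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 23:765--779, 2006.

\bibitem{Gr03}
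P.~Gravejat.
A non-existence result for supersonic travelling waves in the
Gross-Pitaevskii equation.
\emph{Comm. Math. Phys.}, 243:93--103, 2003.

\bibitem{Gr05}
P.~Gravejat.
Asymptotics for the travelling waves in the Gross-Pitaevskii equation.
\emph{Asymptot. Anal.}, 45:227--299, 2005.

\bibitem{Ha97}
V.~Hakim.
Nonlinear Schr\"odinger flow past an obstacle in one dimension.
\emph{Phys. Rev. E}, 55:2835--2845, 1997.

\bibitem{La41}
L.~D. Landau.
The theory of superfluidity of helium II.
\emph{J. Phys. USSR}, 5:71--90, 1941.

\bibitem{LaMi99}
L.~Lassoued and P.~Mironescu.
Ginzburg-Landau type energy with discontinuous constraint.
\emph{J. Anal. Math.}, 77:1--26, 1999.

\bibitem{LiWe19}
F.~Lin and J.~Wei.
Superfluids passing an obstacle and vortex nucleation.
\emph{Discrete Contin. Dyn. Syst.}, 39:6801--6824, 2019.

\bibitem{MaScSi04}
N.~S. Manton, B.~J. Schroers, and M.~A. Singer.
The interaction energy of well-separated Skyrme solitons.
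\emph{Comm. Math. Phys.}, 245:123--147, 2004.

\bibitem{Ma03}
M.~Mari\c s.
Stationary solutions to a nonlinear Schr\"odinger equation with
potential in one dimension.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 133:409--437, 2003.

\bibitem{Ma13}
M.~Mari\c s.
Traveling waves for nonlinear Schr\"odinger equations with nonzero
conditions at infinity.
\emph{Ann. of Math.}, 178:107--182, 2013.

\bibitem{RaRe64}
G.~W. Rayfield and F.~Reif.
Quantized vortex rings in superfluid helium.
\emph{Phys. Rev.}, 136:A1194--A1208, 1964.

\bibitem{WiAd00}
T.~Winiecki and C.~S. Adams.
Motion of an object through a dilute quantum fluid.
arXiv:cond-mat/0006125, 2000.

\bibitem{WiMcAd99}
T.~Winiecki, J.~F. McCann, and C.~S. Adams.
Vortex structures in dilute quantum fluids.
arXiv:cond-mat/9907224, 1999.

\end{thebibliography}

\end{document}
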